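\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ups}{\Upsilon}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
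\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Pointwise spectral averaging]{Pointwise spectral averaging and subordinacy
for discrete Hermitian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover the Lebesgue decomposition of the spectral measure of a Hermitian operator
with locally finite hopping from minimal norms of transfer matrices at real energies.
Sadel's spectral averaging formula and its recent matrix version give this measure as
a weak limit, under two rank assumptions. We remove the assumptions and show that,
after taking a mean over the shells, the formula holds almost everywhere. It holds in
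$L^1_{loc}$ exactly where the measure is absolutely continuous. The weights
$1/(n\log n)$ work for every Schr\"odinger operator on $\ZZ^d$, and for the class of
bounded operators with volume growth $O(n^d)$, $d>1$, we find all weights that give
convergence in measure. We deduce an exact formula for the multiplicity of the
absolutely continuous spectrum in terms of subordinate vectors. Boundedness of the
minimal norms is known to be sufficient for absolutely continuous spectrum. We show
that it is in general not necessary when the number of channels tends to infinity,
however slowly, but that it is necessary for Anderson models with a Cauchy component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and earlier work}

Let $H$ be a Hermitian matrix, indexed by a countably infinite set $\GG$, with finitely
many non-zero entries in each row. Following Sadel \cite{Sa} we say that $H$ has
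\emph{locally finite hopping}. Schr\"odinger operators on $\ZZ^d$ and on other locally
finite graphs are the main examples. We call $H$ \emph{self-adjoint with its natural
domain} if it is essentially self-adjoint on the space $\HH_c\subset\ell^2(\GG)$ of
finitely supported functions. Scalar products are linear in the second argument.

For a Jacobi matrix with $n$-step transfer matrices $T_n^\lambda$, Carmona's formula
\cite{Ca,CL} gives the spectral measure as the weak limit of
$\pi^{-1}\|T_n^\lambda\smat{1\\0}\|^{-2}d\lambda$. Sadel extended it to one-channel
operators \cite{Sa-OC} and then to a growing number of channels
\cite[Theorem~1]{Sa}. In the latter case one minimizes the norm over an affine set of
rectangular transfer matrices, which exists under two rank assumptions. Under the
same assumptions, Berm\'udez-C\'ardenas, Sadel and Taarabt \cite{BST} proved the
formula for matrix valued measures and derived lower bounds on the multiplicity of
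the absolutely continuous (a.c.)\ spectrum. These works are motivated by the Anderson
model on $\ZZ^d$. A proof of delocalization in $d\geq3$ has since been announced
\cite{OAI}; nothing below depends on it.

Weak convergence does not respect the Lebesgue decomposition, and the criteria in
\cite{Sa,BST} are sufficient conditions. In one dimension more is known. Transfer
matrices cannot diverge on the a.c.\ spectrum \cite{LS,BJLP}, the a.c.\ spectrum is
characterized by the absence of subordinate solutions \cite{GP,KP}, and the boundary
value of the Weyl function is determined by the normalized matrix
Christoffel--Darboux kernel \cite{ELS}. Subordinacy theory has been carried over to
star-like graphs \cite{Le} and in part to block Jacobi matrices \cite{MS}. In all
these cases the number of channels is bounded. The problem of finding such results
for sets of transfer matrices is raised in \cite[Section~1.1]{Sa}.

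Our main result, Theorem~\ref{th-main}, turns the weak formula into a pointwise one
and needs no rank assumption. It leads to a necessary and sufficient criterion for
a.c.\ spectrum on any locally finite graph, including the exact multiplicity
(Theorem~\ref{th-sub}). Some averaging over $n$ is needed, as Carmona's densities
oscillate already for the free Laplacian on the half line. Theorem~\ref{th-weights}
determines how much. One might hope that boundedness of the minimal norms
characterizes the a.c.\ spectrum without any averaging. This is false in general,
even under the assumptions of \cite{Sa} (Theorem~\ref{th-growth}), and it is true
after adding an arbitrarily weak Cauchy potential (Theorem~\ref{th-Lloyd}).

The proof of the main result rests on two facts. A suitable function of the minimal
norms is affine in a bounded rational function of the energy. The degree of this
function is at most the volume, so its fast oscillations at well separated scales are
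almost orthogonal. Several ingredients come from elsewhere. The absorbing boundary
condition is that of \cite{Sa}. Weak convergence of boundary values is the basis of
value distribution theory \cite{BP,Re}. Bounding a mean return time by a degree is an
idea from quantum recurrence \cite{GVWW}, and the mean we take is the resolvent
average of \cite{BMW}.

\subsection{Shells and channels}

We use the radial structure of \cite{Sa}. Let $\GG=\bigsqcup_{n\geq0}S_n$ with finite
non-empty shells $S_n$ such that $H$ is block tridiagonal. The diagonal blocks are
$V_n$, and $W_n\neq0$ is the block from $\ell^2(S_{n-1})$ to $\ell^2(S_n)$. Let
$r_n=\rank W_n$ be the number of channels and fix any factorization
$W_n=-\Ups_n\Phi_{n-1}^*$ into injective matrices with $r_n$ columns. Thus
\begin{equation}\label{eq-H}
(H\psi)_n=-\Phi_n\Ups_{n+1}^*\psi_{n+1}-\Ups_n\Phi_{n-1}^*\psi_{n-1}+V_n\psi_n ,
\end{equation}
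without the middle term for $n=0$. We put
\[
\GG_{0,n}=S_0\cup\dots\cup S_n,\qquad D_n=\#\GG_{0,n},
\]
and write $H_{0,n}$ and $H_{>n}$ for the restrictions of $H$ to $\GG_{0,n}$ and to its
complement. Functions on subsets of $\GG$ are extended by zero. Finally, we fix a
\emph{root matrix} $\Ups_0:\CC^q\to\ell^2(S_0)$ with any $q\geq1$.

\subsection{Transfer relations and minimal norms}

For $\lambda\in\RR$ let $\Tt_n^\lambda\subset\CC^{2q}\oplus\CC^{2r_{n+1}}$ be the
space of all pairs $\xi=(u,v)$, $\eta=(x,y)$ for which some
$\psi\in\ell^2(\GG_{0,n})$ satisfies
\begin{equation}\label{eq-T}
(H_{0,n}-\lambda)\psi=\Ups_0v+\Phi_nx,\qquad u=\Ups_0^*\psi,\qquad y=\Phi_n^*\psi .
\end{equation}
By \eqref{eq-H}, a function with $(H-\lambda)\psi=\Ups_0v$ on $\GG_{0,n}$ gives such a
pair, with $x=\Ups_{n+1}^*\psi$. The relation $\Tt_n^\lambda$ is a composition of
linear relations, one for each shell. Our basic object is the \emph{minimal norm}
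\begin{equation}\label{eq-Q}
Q_n^\lambda(\xi)=\inf\{\|\eta\|^2:(\xi,\eta)\in\Tt_n^\lambda\},\qquad
\inf\emptyset=\infty .
\end{equation}

For $\lambda\notin\spec H_{0,n}$, equation \eqref{eq-T} means that
$u=\alpha v+\beta x$ and $y=\gamma v+\delta x$, with the boundary resolvent data
\[
\pmat{\alpha&\beta\\ \gamma&\delta}
=\pmat{\Ups_0^*\\ \Phi_n^*}(H_{0,n}-\lambda)^{-1}\pmat{\Ups_0&\Phi_n}.
\]
The papers \cite{Sa,BST} assume, with $r_0=q$:
\begin{itemize}
\item[(A1)] the sequence $(r_n)_{n\geq0}$ is non-decreasing;
\item[(A2)] $\Ups_n^*(V_n-\lambda)^{-1}\Phi_n$ has rank $r_n$ for all $n$ and almost
all $\lambda$.
\end{itemize}
Then $\beta$ is onto for all but finitely many $\lambda$. Their set
$\TT_{0,n}^\lambda$ of transfer matrices consists of the maps
$(u,v)\mapsto(x,\gamma v+\delta x)$ with $x=Bu-\mathfrak bv$, where $\beta B=\one$
and $\beta\mathfrak b=\alpha$. For $\xi\neq0$ these $x$ are all the solutions of
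$\beta x=u-\alpha v$. Hence, in that setting,
\[
Q_n^\lambda(\xi)=\min\{\|T\xi\|^2:T\in\TT_{0,n}^\lambda\}.
\]
We assume neither (A1) nor (A2).

By a \emph{form} $Q$ we mean a non-negative quadratic form on a subspace of $\CC^{2q}$,
set equal to $\infty$ elsewhere. The matrix $(\one+Q)^{-1}$ is the inverse on that
subspace and zero on its orthogonal complement. It determines $Q$. The inverse
$\Dd(Q)$ of the Dirichlet part $Q(\cdot,0)$ is defined by
\begin{equation}\label{eq-D}
\langle a,\Dd(Q)a\rangle=\sup_{u\in\CC^q}\big(2\re\langle a,u\rangle-Q(u,0)\big).
\end{equation}
For a positive definite matrix $Q$ this is the inverse of its upper left $q\times q$
block, and for $q=1$ it is $1/Q(1,0)$. We set
\[
f_n(\lambda)=\tfrac1\pi\,\Dd(Q_n^\lambda).
\]

For a square matrix $w=X+\imath Y$ with $X=X^*$ and $Y=\Im w\geq0$ let
\[
Q[w](u,v)=\|Y^{-1/2}(u-Xv)\|^2+\|Y^{1/2}v\|^2 .
\]
The inverse is taken on the range of $Y$, and the value is $\infty$ if $u-Xv$ is not in
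this range. If $A$ is an $r_{n+1}\times r_{n+1}$ matrix with $\Im A>0$, then $Q[A]$ is
the square of a Hilbert norm. Let $Q_n^{\lambda,A}$ be given by \eqref{eq-Q} with
$Q[A](\eta)$ in place of $\|\eta\|^2$. The choice $A=\imath\one$ gives back
$Q_n^\lambda$. The Cayley transform
\[
\Theta(w)=(\one+\imath w)(\one-\imath w)^{-1},\qquad
\Theta^{-1}(\theta)=\imath(\one+\theta)^{-1}(\one-\theta),
\]
maps $\{\Im w\geq0\}$ into the contractions, and $\{\Im w>0\}$ onto
$\{\|\theta\|<1\}$. With the unitary
$\Cc(u,v)=2^{-1/2}(v-\imath u,v+\imath u)$ define the real affine map
\[
\Pi(\theta)=\tfrac12\,\Cc^*\pmat{\one&\theta^*\\ \theta&\one}\Cc .
\]

\begin{prop}\label{prop-alg}
{\rm (i)} If $\Im w\geq0$, then $\Dd(Q[w])=\Im w$ and
$(\one+Q[w])^{-1}=\Pi(\Theta(w))$.\\
{\rm (ii)} If $\Im A>0$ and $\lambda\in\RR\setminus\spec H_{0,n}$, then
$Q_n^{\lambda,A}=Q[w_n^A(\lambda)]$, where
\[
w_n^A(z)=\Ups_0^*(H_{0,n}-\Phi_nA\Phi_n^*-z)^{-1}\Ups_0 .
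\]
In particular, $\pi f_n(\lambda)=\gamma^*(\one+\delta^2)^{-1}\gamma$.
\end{prop}

So under (A1) and (A2), $f_n$ is the density in \cite[Theorem~1]{Sa} and
\cite[Theorem~3]{BST}.

\section{Main Results}

\subsection{Spectral theory}

For self-adjoint $H$ let $\mu$ be the $q\times q$ spectral measure at the root and let
$f$ be the density of its a.c.\ part:
\[
m(z)=\Ups_0^*(H-z)^{-1}\Ups_0=\int\frac{\mu(d\lambda)}{\lambda-z},\qquad
f(\lambda)=\tfrac1\pi\Im m(\lambda+\imath0).
\]
As in \cite{BST}, $\nu$ is the part of $\mu$ that comes from the closed span of the
finitely supported eigenfunctions.

\begin{defini}\label{def-w}
\emph{Weights} are numbers $p_n\geq0$, $n\geq1$, with
$P_N:=1+p_1+\dots+p_N\to\infty$. They define a positive definite matrix
$\bar Q_N^\lambda$ and a density $\bar f_N$ by
\begin{equation}\label{eq-mean}
(\one+\bar Q_N^\lambda)^{-1}
=\frac1{P_N}\Big(\tfrac12\one+\sum_{n=1}^Np_n(\one+Q_n^\lambda)^{-1}\Big),\qquad
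\bar f_N(\lambda)=\tfrac1\pi\,\Dd(\bar Q_N^\lambda).
\end{equation}
A \emph{length scale} is a non-decreasing sequence $L_n\to\infty$ with $0<L_n\leq n$.
The weights are \emph{admissible} for it if
\begin{equation}\label{eq-adm}
\sup_{n\geq1}\ \sum_{k\geq n\,:\,L_k\leq2D_n}p_k<\infty .
\end{equation}
\end{defini}

The term $\frac12\one$ in \eqref{eq-mean} corresponds to the empty product of transfer
matrices. Admissible weights always exist: take the indicator function of a sequence
$(n_j)$ with $L_{n_{j+1}}>2D_{n_j}$.

\begin{Theo}\label{th-main}
Let $H$ be self-adjoint with its natural domain.
\begin{enumerate}[{\rm (i)}]
\item $\mu=\nu+\lim_{n\to\infty}f_n(\lambda)\,d\lambda$ weakly.
\item There is a length scale such that, for all admissible weights,
\[
\lim_{N\to\infty}\bar f_N(\lambda)=f(\lambda)\quad
\text{for Lebesgue almost every }\lambda\in\RR,
\]
and $\bar f_N(\lambda)\,d\lambda\to\mu$ vaguely. If $\sum_n\|W_n\|^{-1}=\infty$, one can
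take
\begin{equation}\label{eq-L}
L_n=\sum_{k=1}^n\min\{1,\|W_k\|^{-1}\}.
\end{equation}
\item For such weights, $\mu$ is absolutely continuous on an open set $I$ if and only
if $\bar f_N$ converges in $L^1_{loc}(I)$.
\end{enumerate}
All three statements hold for an arbitrary self-adjoint extension $H$ of $H|\HH_c$ if
$Q_n^\lambda$ is replaced by $Q_n^{\lambda,A_n}$, where
$A_n=\Ups_{n+1}^*(H_{>n}-\imath)^{-1}\Ups_{n+1}$.
\end{Theo}

Part (i) is the formula of \cite{Sa,BST} without (A1) and (A2). Given
Proposition~\ref{prop-alg}, its proof is essentially the one in \cite{Sa}. The main
point is part (ii).

\begin{rem}
Let $\sup_n\|W_n\|<\infty$, so that \eqref{eq-L} is comparable to $n$. If $D_n=O(n)$, as
on a strip, then $p_n=1/n$ is admissible. If $D_n=O(n^d)$, then
$p_n=1/(n\log(n+1))$ is admissible. The latter weights therefore work for
$-\Delta+V$ on $\ZZ^d$, with spheres as shells, for every real potential $V$.
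\end{rem}

The number $\rank f(\lambda)$ is the multiplicity at $\lambda$ of the a.c.\ part of $H$
on the cyclic subspace of $\Ups_0$. To compute it, put
\[
\rho_n^\lambda(\xi)=\min_{\xi'}\big(\|\xi-\xi'\|^2+Q_n^\lambda(\xi')\big).
\]
This is small if a vector close to $\xi$ can be transferred to a small vector. Fix
weights as in Theorem~\ref{th-main}(ii). We call $\xi\in\CC^{2q}$ \emph{subordinate} at
$\lambda$ if $P_N^{-1}\sum_{n=1}^Np_n\rho_n^\lambda(\xi)\to0$. The subordinate vectors
form a vector space $\Ss^\lambda$.

\begin{Theo}\label{th-sub}
Let $H$ be self-adjoint with its natural domain.
\begin{enumerate}[{\rm (i)}]
\item For almost every $\lambda$ we have
$\Ss^\lambda=\{(m(\lambda+\imath0)v,v):v\in\ker f(\lambda)\}$, and so
\[
\rank f(\lambda)=q-\dim\Ss^\lambda .
\]
\item Let $B\subset\RR$ have finite measure and let $\xi:B\to\CC^{2q}$ be bounded and
measurable. The following are equivalent: $\xi(\lambda)\in\Ss^\lambda$ almost
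everywhere on $B$; $\rho_n^\lambda(\xi(\lambda))\to0$ in measure on $B$;
$\rho_n^\lambda(\xi(\lambda))\to0$ in measure on $B$ along some subsequence.
\end{enumerate}
\end{Theo}

\begin{rem}
(i) Let $q=1$ and $f_n(\lambda)>0$. By Proposition~\ref{prop-alg}, $Q=Q_n^\lambda$ is a
$2\times2$ matrix of determinant one, whatever the number of channels. For
$\|\xi\|=1$ we get $\rho_n^\lambda(\xi)=(1+Q(\xi))/(2+\tr Q)$, which lies between
$t/2$ and $t+\sqrt t$, where $t=Q(\xi)/\tr Q$. So $\xi$ is subordinate if and only if
$Q_n^\lambda(\xi)/\tr Q_n^\lambda\to0$ in the mean, in analogy with \cite{GP}. Unlike
\cite{GP}, Theorem~\ref{th-sub} does not describe a support of the singular part.\\
(ii) The a.c.\ multiplicity of $H$ on all of $\ell^2(\GG)$ is obtained by merging
$S_0,\dots,S_k$ into one shell, taking $\Ups_0=\one$, and letting $k\to\infty$.
\end{rem}

The very slow averaging cannot be avoided.

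\begin{Theo}\label{th-weights}
Let $d>1$ be real. For weights $(p_n)$ the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\bar f_N\to f$ locally in measure whenever $H$ is bounded and $D_n=O(n^d)$.
\item $P_{n^2}/P_n\to1$ as $n\to\infty$.
\end{enumerate}
\end{Theo}

For example, $p_n=1/(n\log^a(n+1))$ gives almost everywhere convergence for $a=1$, while
for each $a<1$ even convergence in measure can fail. The next result finds the possible
growth of the minimal norms on the a.c.\ spectrum. Its first part is the eigenfunction
estimate of Last and Simon \cite{LS} in the present setting.

\begin{Theo}\label{th-growth}
Let $q=1$.
\begin{enumerate}[{\rm (i)}]
\item If $H$ is self-adjoint with its natural domain, then
\[
\int Q_n^\lambda(1,0)\,\mu(d\lambda)\leq\tr\Phi_n^*\Phi_n+\tr\Ups_{n+1}^*\Ups_{n+1}.
\]
This is $O(r_{n+1})$ if the factors are uniformly bounded.
\item Let $1\leq r_1\leq r_2\leq\dots$ be integers tending to infinity. There is a
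bounded $H$ with these ranks which satisfies {\rm (A1)} and {\rm (A2)} and has the
following properties. The non-zero singular values of all $W_n$ lie in
$[2^{-1/2},2^{1/2}]$, and $\mu$ is Lebesgue measure on
$E=\{\lambda:1\leq\lambda^2\leq2\}$. For every choice of the factorizations, all
$n\geq1$ and all $\varepsilon>0$,
\[
\big|\{\lambda\in E:Q_n^\lambda(1,0)\leq\varepsilon r_{n+1}\}\big|
\leq C\big(\sqrt\varepsilon+r_{n+1}^{-1}\big)
\]
with an absolute constant $C$.
\end{enumerate}
\end{Theo}

\begin{rem}
In (ii), $f_n\to0$ in measure on $E$ although $f=1$ there. If $\sum r_n^{-1/2}<\infty$,
then $f_n\to0$ almost everywhere on $E$ by the Borel--Cantelli lemma. The sufficient
condition $\sup_kQ_{n_k}^\lambda(1,0)<\infty$ of \cite[Theorem~3(i)]{Sa} and
\cite[Theorem~2]{BST} fails almost everywhere on $E$ for each subsequence $(n_k)$.
\end{rem}

\subsection{Models with a random Cauchy potential}

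Let $H^0$ be bounded with locally finite hopping, let $\kappa>0$, and let
$(\omega_x)_{x\in\GG}$ be independent standard Cauchy variables. The operator
\[
(H\psi)(x)=(H^0\psi)(x)+\kappa\,\omega_x\psi(x)
\]
is self-adjoint with its natural domain. By conditioning, $H^0$ may contain a bounded
random potential independent of $\omega$. Choose $\Ups_n$ isometric for $n\geq1$ and put
\[
A_n(z)=\Ups_{n+1}^*(H^0_{>n}-z-\imath\kappa)^{-1}\Ups_{n+1},\qquad
\tilde f_n(\lambda)=\tfrac1\pi\,\Dd\big(Q_n^{\lambda,A_n(\lambda)}\big).
\]
So $\tilde f_n$ is the density $f_n$ computed in another norm on $\CC^{2r_{n+1}}$, which
does not depend on $\omega$.

\begin{Theo}\label{th-Lloyd}
Almost surely, for almost every $\lambda$,
\[
\lim_{n\to\infty}\tilde f_n(\lambda)=f(\lambda)\quad\text{and}\quad
C^{-1}\tilde f_n(\lambda)\leq f_n(\lambda)\leq C\tilde f_n(\lambda)\ \text{ for all }n,
\]
where $C$ depends only on $\kappa$, $\|H^0\|$ and $|\lambda|$. In particular, for $q=1$,
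either $f(\lambda)>0$ and $\limsup_nQ_n^\lambda(1,0)<\infty$, or $f(\lambda)=0$ and
$Q_n^\lambda(1,0)\to\infty$.
\end{Theo}

\begin{rem}
The counterexamples in Theorems~\ref{th-weights} and~\ref{th-growth} are not lattice
Schr\"odinger operators, and the first one does not satisfy (A1). We do not know whether
faster weights suffice for Schr\"odinger operators on $\ZZ^d$. Nor do we know whether
the dichotomy of Theorem~\ref{th-Lloyd} holds for the uniform single site distribution.
Theorems~\ref{th-main} and~\ref{th-sub} apply to all these operators.
\end{rem}

\section{The algebra of minimal norms}

Let $\Tt$ be a subspace of $\CC^{2q}\oplus\mathcal K$, where $\mathcal K$ is a finite
dimensional Hilbert space, and define $Q$ as in \eqref{eq-Q}. Completing the square gives
\begin{equation}\label{eq-dist}
\dist((\xi,0),\Tt)^2=\min_{\xi'}\big(\|\xi-\xi'\|^2+Q(\xi')\big)
=\|\xi\|^2-\langle\xi,(\one+Q)^{-1}\xi\rangle .
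\end{equation}
So $(\one+Q)^{-1}$ is the compression to $\CC^{2q}$ of the orthogonal projection onto
$\Tt$. For graphs of operators this is a classical fact.

\begin{proof}[Proof of Proposition~\ref{prop-alg}]
Take any Hermitian matrix $\smat{\alpha&\beta\\ \gamma&\delta}$ with diagonal blocks of
sizes $q$ and $r$, and an $r\times r$ matrix $A=X'+\imath Y'$ with $Y'=\Im A>0$. Let
\[
\Tt=\{(u,v,x,y):u=\alpha v+\beta x,\ y=\gamma v+\delta x\},
\]
and let $Q$ be its minimal form when $(x,y)$ is measured by $Q[A]$. Put
$x'=Y'^{-1/2}(x-X'y)$ and $y'=Y'^{1/2}y$. Then $Q[A](x,y)=\|x'\|^2+\|y'\|^2$, so
\[
a=2^{-1/2}(v-\imath u,\,x'-\imath y'),\qquad b=2^{-1/2}(v+\imath u,\,x'+\imath y')
\]
are orthonormal coordinates. Since $\im\langle x',y'\rangle=\im\langle x,y\rangle$ and
the data are Hermitian,
\begin{equation}\label{eq-flux}
\|a\|^2-\|b\|^2=2\im\big(\langle v,u\rangle+\langle x,y\rangle\big)=0
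\quad\text{on }\Tt .
\end{equation}
As $\dim\Tt=q+r$, it follows that $\Tt=\{b=Ua\}$ with a unitary $U$. The projection
onto $\Tt$ is $\frac12\smat{\one&U^*\\U&\one}$.

The second component of $a$ vanishes exactly when $x=Ay$. The matrix
$\one-\delta A=(A^{-1}-\delta)A$ is invertible because $\Im A^{-1}<0$. So the elements
of $\Tt$ with $x=Ay$ are parametrized by $v$, and they satisfy
\[
u=wv,\qquad w:=\alpha+\beta A(\one-\delta A)^{-1}\gamma .
\]
By \eqref{eq-flux}, $\im\langle v,wv\rangle=\langle y,Y'y\rangle\geq0$. The upper left
block of $U$ sends $(\one-\imath w)v$ to $(\one+\imath w)v$, so it equals $\Theta(w)$.
Now \eqref{eq-dist} gives
\[
(\one+Q)^{-1}=\Pi(\Theta(w)).
\]
In particular, $Q$ depends on the data and on $A$ only through $w$.

A given $w=X+\imath Y$ with $Y\geq0$ arises from $\alpha=X$, $\beta=\gamma=Y^{1/2}$,
$\delta=0$, $A=\imath\one$, and for this choice $Q=Q[w]$ by inspection. Hence $Q=Q[w]$
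in all cases. Substituting $u=Y^{1/2}x$ in \eqref{eq-D} gives $\Dd(Q[w])=Y$. This
proves (i). For the boundary resolvent data, inserting $x=Ay$ in \eqref{eq-T} shows
$w=w_n^A(\lambda)$. For $A=\imath\one$ we have
$\Im w=\gamma^*(\one+\delta^2)^{-1}\gamma$. This proves (ii).
\end{proof}

\section{Limit point estimates and the weak formula}

In this section and the next we treat two cases together. In the first, $H$ is
self-adjoint with its natural domain and $A_n=\imath\one$. In the second, $H$ is any
self-adjoint extension and $A_n$ is as at the end of Theorem~\ref{th-main}. Then
$H_{0,n}\oplus H_{>n}$ differs from $H$ by a bounded Hermitian operator, so $H_{>n}$ is
self-adjoint, and $\Im A_n>0$ because $\Ups_{n+1}$ is injective. We write
$w_n=w_n^{A_n}$ and $\CC^+=\{\im z>0\}$.

\begin{lemma}\label{lem-conv}
$w_n(z)\to m(z)$ for every $z\in\CC^+$.
\end{lemma}

\begin{proof}
In the first case, $(H_{0,n}-\imath\Phi_n\Phi_n^*-z)g=(H-z)g$ for $g\in\HH_c$ and large
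$n$. The inverses, extended by zero, are bounded by $1/\im z$, and $(H-z)\HH_c$ is
dense. So they converge strongly to $(H-z)^{-1}$.

In the second case let $\Pp$ be the projection onto $\ell^2(\GG_{0,n})^\perp$ and
$G=(H-z+(z-\imath)\Pp)^{-1}$. Then $\|G\|\leq1/\min\{1,\im z\}$, and
$w_n(z)=\Ups_0^*G\Ups_0$ by the Schur complement formula. Hence
$m(z)-w_n(z)=(z-\imath)\Ups_0^*G\,\Pp(H-z)^{-1}\Ups_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(i)]
Let $\Ee_n$ be the span of the eigenfunctions of $H$ supported in $\GG_{0,n}$. These are
the eigenvectors of $H_{0,n}$ in the kernel of $\Phi_n^*$. So $\Ee_n$ reduces
$H_{0,n}-\Phi_nA_n\Phi_n^*$, and this matrix agrees with $H$ on $\Ee_n$. If $\psi$ is an
eigenvector of this matrix with a real eigenvalue, taking imaginary parts gives
$\Phi_n^*\psi=0$, so $\psi\in\Ee_n$. Thus the part of $w_n$ coming from $\Ee_n^\perp$
has no real poles. By Proposition~\ref{prop-alg}, $w_n$ is the Stieltjes transform of
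$\nu_n+f_n\,d\lambda$, where $\nu_n$ is the part of $\mu$ coming from $\Ee_n$. These
measures have the same mass $\Ups_0^*\Ups_0$ as $\mu$, so they converge weakly to $\mu$
by Lemma~\ref{lem-conv}. The spaces $\Ee_n$ increase, and therefore $\nu_n\to\nu$ in
total variation.
\end{proof}

For $z\in\CC^+$ define
\begin{align*}
K&=H-\imath\Ups_0\Ups_0^*-z,& F(z)&=\Ups_0^*K^{-1}\Ups_0,\\
K_n&=H_{0,n}-\Phi_nA_n\Phi_n^*-\imath\Ups_0\Ups_0^*-z,&
F_n(z)&=\Ups_0^*K_n^{-1}\Ups_0 .
\end{align*}
The resolvent identity gives $F=(\one-\imath m)^{-1}m$, and likewise for $F_n$. Hence
\begin{equation}\label{eq-theta}
\theta:=\Theta(m)=\one+2\imath F,\qquad\theta_n:=\Theta(w_n)=\one+2\imath F_n .
\end{equation}
In particular $\|F_n\|\leq1$, and $F_n\to F$ locally uniformly in $\CC^+$ by Vitali's
theorem.

\begin{lemma}\label{lem-scale}
There is a length scale such that, for all $\lambda\in\RR$ and $T\geq1$,
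\begin{equation}\label{eq-res}
\limsup_{n\to\infty}\|(F_n-F)(\lambda+\imath T/L_n)\|\leq1/T .
\end{equation}
If $\sum_n\|W_n\|^{-1}=\infty$, then \eqref{eq-L} has this property.
\end{lemma}

\begin{proof}
Choose $1=n_1<n_2<\dots$ such that, for $j\geq2$ and $n\geq n_j$, we have
$\|F_n-F\|\leq1/j$ on $\{|\re z|\leq j,\ 1/j\leq\im z\leq j\}$. Then $L_n=j$ for
$n_j\leq n<n_{j+1}$ satisfies \eqref{eq-res}.

Now let $L_n$ be given by \eqref{eq-L}, with $L_0=0$. Let $\chi$ be multiplication by
$\max\{0,1-L_k/L_n\}$ on $S_k$. The commutator $[H,\chi]$ has two block diagonals with
blocks of norm at most $1/L_n$, so $\|[H,\chi]\|\leq2/L_n$. Let $\psi=K^{-1}\Ups_0a$.
As $\chi\psi$ is supported in $\GG_{0,n-1}$, we have
$K_n\chi\psi=K\chi\psi=\Ups_0a+[H,\chi]\psi$. Therefore
\[
F-F_n=\Ups_0^*K_n^{-1}[H,\chi]K^{-1}\Ups_0 .
\]
The imaginary part of $\langle\psi,K\psi\rangle=\langle\Ups_0^*\psi,a\rangle$ gives
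\[
\im z\,\|\psi\|^2\leq\|\Ups_0^*\psi\|\,\|a\|-\|\Ups_0^*\psi\|^2\leq\tfrac14\|a\|^2 .
\]
The same bound holds for $(K_n^*)^{-1}\Ups_0a$. Thus
$\|F(z)-F_n(z)\|\leq(2L_n\im z)^{-1}$.
\end{proof}

\section{Pointwise spectral averaging formula}

The rational function $F_n$ is bounded in $\CC^+$, so it extends analytically across
$\RR$. For real $\lambda$ we write $m(\lambda)$, $F(\lambda)$, $\theta(\lambda)$ for the
limits at $\lambda+\imath0$, which exist almost everywhere. Fix a pair of indices and
let $g_n$ be the corresponding entry of $F_n$.

\begin{lemma}\label{lem-time}
We have $g_n(z)=\int_0^\infty a_n(t)e^{\imath tz}\,dt$ for $\im z\geq0$, where
\[
\int_0^\infty|a_n(t)|^2dt\leq\tfrac12\tr\Ups_0^*\Ups_0,\qquad
\int_0^\infty t\,|a_n(t)|^2dt\leq D_n .
\]
Moreover, $F_n\to F$ weakly in $L^2(\RR)$.
\end{lemma}

\begin{proof}
The function $g_n$ is rational, vanishes at infinity and has all its poles in the open
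lower half plane. This gives the representation. By \eqref{eq-theta}, the inequality
$\theta_n^*\theta_n\leq\one$ reads $F_n^*F_n\leq\Im F_n$. The Herglotz function $\tr F_n$
satisfies $-z\tr F_n(z)\to\tr\Ups_0^*\Ups_0$ at infinity. Hence
\[
2\pi\int_0^\infty|a_n|^2dt=\int_\RR|g_n|^2d\lambda
\leq\int_\RR\tr\Im F_n\,d\lambda=\pi\tr\Ups_0^*\Ups_0 .
\]
So $(g_n)$ is bounded in the Hardy space $H^2(\CC^+)$. As it converges pointwise in
$\CC^+$, it converges weakly.

By Cramer's rule $g_n$ has degree at most $D_n$. Unless it is zero, it takes each value
at most $D_n$ times. It maps $\CC^+$ into the unit disc. So Plancherel's theorem and the
area formula give
\[
\pi\int_0^\infty t\,|a_n(t)|^2dt
=\iint_{\CC^+}|g_n'(x+\imath y)|^2\,dx\,dy\leq\pi D_n .\qedhere
\]
\end{proof}

Take a length scale with \eqref{eq-res}, fix $T\geq1$ and put
\[
X_n(\lambda)=g_n(\lambda)-g_n(\lambda+\imath T/L_n)
=\int_0^\infty(1-e^{-tT/L_n})\,a_n(t)\,e^{\imath t\lambda}\,dt .
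\]
Then $|X_n|\leq2$. We use $1-e^{-s}\leq\min\{1,\sqrt s\}$, the Cauchy--Schwarz
inequality and Lemma~\ref{lem-time} to get
\begin{equation}\label{eq-orth}
|\langle X_n,X_k\rangle_{L^2}|
\leq2\pi\int_0^\infty(1-e^{-tT/L_k})\,|a_n|\,|a_k|\,dt
\leq C_T\min\big\{1,\sqrt{D_n/L_k}\,\big\},
\end{equation}
where $C_T$ depends only on $T$ and $\Ups_0$.

\begin{prop}\label{prop-ae}
Let $\bar\theta_N=P_N^{-1}\sum_{n=1}^Np_n\theta_n$. If the weights are admissible, then
$\bar\theta_N(\lambda)\to\theta(\lambda)$ for almost every $\lambda$.
\end{prop}

\begin{proof}
Let $M$ be the supremum in \eqref{eq-adm}. Since $L_n\leq n<D_n$, we have $p_n\leq M$.
Fix $n$, put $t_0=n$, and let $t_{j+1}$ be the first $k$ with $L_k>2D_{t_j}$. Then
$t_{j+1}>t_j$, and each block $t_j\leq k<t_{j+1}$ has total weight at most $M$. From
$D_{t_j}>L_{t_j}>2D_{t_{j-1}}$ we get $L_{t_j}>2^jD_n$ for $j\geq1$. So \eqref{eq-orth}
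gives
\[
\sum_{k\geq n}p_k|\langle X_n,X_k\rangle|\leq C_TM\sum_{j\geq0}2^{-j/2}\leq4C_TM,
\qquad\Big\|\sum_{n=1}^Np_nX_n\Big\|_{L^2}^2\leq8C_TMP_N .
\]
By Lemma~\ref{lem-slln}, $P_N^{-1}\sum_{n=1}^Np_nX_n\to0$ almost everywhere. This holds
for every entry of $F_n$. Write $z_n=\lambda+\imath T/L_n$ and
\begin{equation}\label{eq-split}
F_n(\lambda)-F(\lambda)=[F_n(\lambda)-F_n(z_n)]+[F_n(z_n)-F(z_n)]+[F(z_n)-F(\lambda)].
\end{equation}
We have shown that the weighted means of the first bracket tend to zero almost
everywhere. The norm of the second has upper limit at most $1/T$, and the third tends to
zero almost everywhere. Hence
$\limsup_N\|\bar\theta_N(\lambda)-\theta(\lambda)\|\leq2/T$ almost everywhere. Let
$T\to\infty$ through the integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(ii) and (iii)]
For any weights we have $\|\bar\theta_N\|\leq1-1/P_N$ on the closed upper half plane. So
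$\bar w_N=\Theta^{-1}(\bar\theta_N)$ is a bounded matrix Herglotz function. The map $\Pi$
is affine and $\Pi(0)=\frac12\one$. Hence \eqref{eq-mean} and
Proposition~\ref{prop-alg} give, for all but finitely many $\lambda$,
\begin{equation}\label{eq-bar}
(\one+\bar Q_N^\lambda)^{-1}=\Pi(\bar\theta_N(\lambda)),\qquad
\bar Q_N^\lambda=Q[\bar w_N(\lambda)],\qquad
\pi\bar f_N(\lambda)=\Im\bar w_N(\lambda).
\end{equation}
Wherever $m$ is finite, $\one+\theta=2(\one-\imath m)^{-1}$ is invertible, so
$\Theta^{-1}$ is continuous at $\theta$. Proposition~\ref{prop-ae} now gives
$\bar w_N(\lambda)\to m(\lambda)$ and $\bar f_N(\lambda)\to f(\lambda)$ almost
everywhere. In the same way, Lemma~\ref{lem-conv} gives $\bar w_N\to m$ in $\CC^+$.
Pointwise convergence of Herglotz functions implies vague convergence of their
measures, and the measure of the bounded function $\bar w_N$ is $\bar f_N\,d\lambda$.
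This proves (ii).

If $\bar f_N$ converges in $L^1_{loc}(I)$, then (ii) shows $\mu=f\,d\lambda$ on $I$.
Conversely, let $\mu=f\,d\lambda$ on $I$ and let $0\leq h\in C_c(I)$. By (ii),
$h\tr\bar f_N\to h\tr f$ almost everywhere, and the integrals converge too. Since
$\|\bar f_N-f\|\leq\tr\bar f_N+\tr f$, the generalized dominated convergence theorem
gives $\int h\|\bar f_N-f\|\,d\lambda\to0$.
\end{proof}

\section{Criterion for absolutely continuous spectrum}

\begin{proof}[Proof of Theorem~\ref{th-sub}]
By \eqref{eq-dist} and Proposition~\ref{prop-alg}, for almost every $\lambda$,
\[
\rho_n^\lambda(\xi)=\|\xi\|^2-\langle\xi,\Pi(\theta_n(\lambda))\xi\rangle .
\]
By Proposition~\ref{prop-ae}, for almost every $\lambda$ and all $\xi$, the weighted
means of these numbers converge to
\[
\rho^\lambda(\xi):=\|\xi\|^2-\langle\xi,\Pi(\theta(\lambda))\xi\rangle
=\min_{\xi'}\big(\|\xi-\xi'\|^2+Q[m(\lambda)](\xi')\big).
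\]
This is zero if and only if $Q[m(\lambda)](\xi)=0$. For $\xi=(u,v)$ that means
$\Im m(\lambda)v=0$ and $u=m(\lambda)v$, which proves (i).

The weak convergence in Lemma~\ref{lem-time} gives
\[
\int_B\rho_n^\lambda(\xi(\lambda))\,d\lambda\longrightarrow
\int_B\rho^\lambda(\xi(\lambda))\,d\lambda .
\]
The integrands are non-negative and uniformly bounded. So each of the three conditions
in (ii) is equivalent to the vanishing of the right hand side.
\end{proof}

\section{Optimality}

Both counterexamples come from a simple operator written in a suitable basis. Let $H$ be
a bounded self-adjoint operator on a Hilbert space. Let
$\Hh_0\subsetneq\Hh_1\subsetneq\dots$ be finite dimensional subspaces with dense union
and $H\Hh_n\subset\Hh_{n+1}$. Choose orthonormal bases $S_0$ of $\Hh_0$ and $S_n$ of
$\Hh_n\ominus\Hh_{n-1}$. Then $H$ is block tridiagonal with shells $S_n$, and
$D_n=\dim\Hh_n$.

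\subsection{The weights}

For real $t\geq0$ we write $P_t=P_{\lfloor t\rfloor}$.

\begin{proof}[Proof of Theorem~\ref{th-weights}]
Assume (b) and use the length scale \eqref{eq-L}, which satisfies $L_k\geq ck$. Iterating
(b) gives $P_{n^{2d}}-P_{n-1}=o(P_n)$. For $k>n^{2d}$ we have $D_n/L_k=O(n^{-d})$. So
\eqref{eq-orth} gives
\[
\Big\|\sum_{n=1}^Np_nX_n\Big\|_{L^2}^2
\leq C\sum_{n=1}^Np_n\big(P_{n^{2d}}-P_{n-1}+n^{-d/2}P_N\big)=o(P_N^2).
\]
Using \eqref{eq-split} and letting $T\to\infty$, we get $\bar\theta_N\to\theta$ locally
in measure. Now (a) follows from \eqref{eq-bar}.

Suppose that (b) fails, and fix $1<a<d$. Then $P_{n^a}/P_n$ does not tend to $1$, since
otherwise iteration would give (b). So there are $\epsilon>0$ and integers
$R_1<R_1'<R_2<R_2'<\dots$ with
\begin{equation}\label{eq-R}
R_r'=\lfloor R_r^a\rfloor,\qquad P_{R_r'}\geq(1+\epsilon)P_{R_r}.
\end{equation}
Put $\ell_r=2R_r'+4$. As $a<d$, we may also require
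$\sum_{s\leq r}(2s\ell_s+1)\leq R_r^d$.

Let $(H\psi)(x)=\psi(x+1)+\psi(x-1)$ on $\ell^2(\NN_0)$, with $\psi(-1)=0$. Let $(e_x)$ be
the standard basis and $\Ups_0=e_0$. Then $\pi f(\lambda)=\sqrt{1-\lambda^2/4}$ on
$[-2,2]$. We choose the shells so that $\GG_{0,n}$ is an almost perfect mirror for
$R_r<n\leq R_r'$. The idea is that of the chain of slowly rotating polarizers known from
interaction-free measurement \cite{KWHZK}.

\emph{The shells.} Let $\Hh_n=\ell^2(\{0,\dots,n\})$ for $n\leq R_1$. Fix $r$, drop it as
an index, and suppose $\Hh_R=\ell^2(\{0,\dots,b\})$. Put $J=r\ell$ and $c=b+2J+1$. We
fold the interval $\{b,\dots,c\}$ by identifying a function $\psi$ on it with
\[
\Psi(j)=\big(\psi(b+j),\,\psi(c-j)\big)\in\CC^2,\qquad 0\leq j\leq J .
\]
Define the unit vectors
\[
\sigma_k=\Big(\cos\frac{k\pi}{4r},\,\sin\frac{k\pi}{4r}\Big)\quad(0\leq k\leq r),\qquad
\tau_k=\frac{\sigma_k-\sigma_{k-1}}{\|\sigma_k-\sigma_{k-1}\|}\quad(1\leq k\leq r).
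\]
For $(k-1)\ell<j<k\ell$ let $\zeta_j$ be the function with $\Psi(j)=\tau_k$ and all other
values zero. For $n=R+t$ with $1\leq t\leq R'-R$, let $\Hh_n^\perp$ be the closed span of
\begin{equation}\label{eq-out}
e_x\quad(x>c+t)\qquad\text{and}\qquad
\zeta_j\quad\big((k-1)\ell+t<j<k\ell-t,\ 1\leq k\leq r\big).
\end{equation}
For $R'<n\leq R_{r+1}$ let $\Hh_n=\ell^2(\{0,\dots,c+n-R\})$, and then continue with
$r+1$.

The $\zeta_j$ in \eqref{eq-out} satisfy $H\zeta_j=\zeta_{j-1}+\zeta_{j+1}$. It follows
that $H\Hh_{n+1}^\perp\subset\Hh_n^\perp$, that is, $H\Hh_n\subset\Hh_{n+1}$ for all
$n$. Moreover,
\[
D_n\leq n+1+\sum_{R_s<n}(2s\ell_s+1)=O(n^d).
\]
For $R<n\leq R'$ the block $W_{n+1}$ consists of $2r+1$ disjoint bonds of strength one.
One joins $e_{c+t}$ to $e_{c+t+1}$, and the others sit at the ends of the $r$ ranges of
$j$ in \eqref{eq-out}. For all other $n$ there is a single bond. We take $\Phi_n$ and
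$\Ups_{n+1}$ isometric.

\emph{Claim 1: For each $\lambda\in[-1,1]$ there is a unit vector $\xi$ such that
$Q_n^\lambda(\xi)\leq2/r$ for all $R<n\leq R'$.}

Let $\lambda=2\cos\vartheta$, $h(j)=\cos(\vartheta(J+\frac12-j))$ and
$j_k=(k-\frac12)\ell$. Define $\psi(x)=h(x-b)$ for $0\leq x\leq b$, $\psi(x)=0$ for
$x\geq c$, and
\[
\Psi(j)=h(j)\,\sigma_k\qquad\text{for }j_k<j\leq j_{k+1},\quad0\leq j\leq J .
\]
This is consistent because $\sigma_0=(1,0)$. The equation $H\psi=\lambda\psi$ holds at the
fold, because $h(J+1)=h(J)$ and the two components of $\sigma_r$ are equal. It fails only
at the origin and at the jumps of $\sigma_k$. More precisely, $(H-\lambda)\psi$ is
$-h(-b-1)e_0$ plus a combination of the vectors $\zeta_{j_k}$ and $\zeta_{j_k+1}$,
$1\leq k\leq r$. These vectors lie in $\Hh_n^\perp$ for $R<n\leq R'$. So $\psi$ gives an
element of $\Tt_n^\lambda$ with initial vector $\xi_0=(h(-b),-h(-b-1))$, and
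\[
\|\xi_0\|^2\geq1-|\cos\vartheta|\geq\tfrac12 .
\]
Its boundary vector consists of two zeros and $4r$ numbers
$\pm\langle\zeta_j,\psi\rangle$. Since
$|\langle\tau_k,\sigma_k\rangle|=|\langle\tau_k,\sigma_{k-1}\rangle|=\sin\frac\pi{8r}$,
we get $Q_n^\lambda(\xi_0)\leq4r\sin^2\frac\pi{8r}\leq1/r$. This proves Claim~1.

\emph{Claim 2: If $\bar f_N\to f$ in measure on $[-1,1]$, then $\bar\theta_N\to\theta$ in
$L^2[-1,1]$.}

For $s\in\CC$ put $\Lambda(s)=1-|s|^2-\pi f\,|1+s|^2$. We have
$\im\Theta^{-1}(s)=(1-|s|^2)/|1+s|^2$. So $\Lambda(\theta)=0$, and \eqref{eq-bar} gives
$\Lambda(\bar\theta_N)=\pi(\bar f_N-f)|1+\bar\theta_N|^2$. Thus the uniformly bounded
functions $\Lambda(\bar\theta_N)$ tend to zero in $L^1[-1,1]$. On the other hand,
$\Lambda(s)+(1+\pi f)|s-\theta|^2$ is real linear in $s-\theta$ with bounded
coefficients, and $\bar\theta_N\to\theta$ weakly in $L^2[-1,1]$ by
Lemma~\ref{lem-time}. Integrating over $[-1,1]$ proves Claim~2.

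Suppose that (a) holds. By Claim~2 and \eqref{eq-R}, the block means
\[
B_r=\frac1{P_{R_r'}-P_{R_r}}\sum_{R_r<n\leq R_r'}p_n(\one+Q_n^\lambda)^{-1}
=\frac{P_{R_r'}\Pi(\bar\theta_{R_r'})-P_{R_r}\Pi(\bar\theta_{R_r})}{P_{R_r'}-P_{R_r}}
\]
converge in $L^2[-1,1]$ to $\Pi(\theta)=(\one+Q[m(\lambda)])^{-1}$. This limit has norm
less than one at every $\lambda\in[-1,1]$, since $\im m(\lambda)>0$. But Claim~1 and
\eqref{eq-dist} give $\|B_r\|\geq1-2/r$ on $[-1,1]$, a contradiction.
\end{proof}

\subsection{Growth of the minimal norms}

\begin{proof}[Proof of Theorem~\ref{th-growth}]
Part (i). Let $U:\ell^2(\GG)\to L^2(\mu)$ be the spectral representation of the cyclic
subspace of $\Ups_0$, with $U\Ups_0=1$, extended by zero. Put
$\psi^\lambda(x)=\overline{(U\delta_x)(\lambda)}$, where $(\delta_x)$ is the standard
basis. For $g\in\HH_c$ we have $\langle g,\psi^\lambda\rangle=\overline{(Ug)(\lambda)}$.
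Hence $H\psi^\lambda=\lambda\psi^\lambda$ and $\Ups_0^*\psi^\lambda=1$ for $\mu$-almost
every $\lambda$, and so
\[
Q_n^\lambda(1,0)\leq\|\Ups_{n+1}^*\psi^\lambda\|^2+\|\Phi_n^*\psi^\lambda\|^2 .
\]
Now apply $\int|\langle g,\psi^\lambda\rangle|^2d\mu\leq\|g\|^2$ to the columns of
$\Ups_{n+1}$ and $\Phi_n$.

Part (ii). Let $H$ be multiplication by the variable $x$ on $L^2(E,dx)$, and let $\Ups_0$
be the constant function $1$. Repeated bisection of a longest interval gives nested
partitions $\Ii_n$ of $[1,2]$ into $r_{n+1}$ intervals of length at most $2/r_{n+1}$. For
an interval $I$ put $E_I=\{x:x^2\in I\}$, so that $|E_I|\leq|I|$. Let $\Hh_n$ consist of
the functions which, on each $E_I$ with $I\in\Ii_n$, are polynomials of degree at most
$2n$.

Let $\varphi_j=\varphi_{I,j}$ be the orthonormal polynomials of $L^2(E_I)$, extended by
zero. By symmetry, $x\varphi_j=a_{j+1}\varphi_{j+1}+a_j\varphi_{j-1}$ with $a_0=0$ and
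$a_j=a_{I,j}>0$ for $j\geq1$. If $c_I$ is the midpoint of $I$, then
\[
a_{2j}^2+a_{2j+1}^2=\|x\varphi_{2j}\|^2\in[1,2],\qquad
a_{2j+1}a_{2j+2}=\langle\varphi_{2j+2},(x^2-c_I)\varphi_{2j}\rangle\leq\tfrac12|I| .
\]
As $|I|\leq1$, induction gives
\begin{equation}\label{eq-a}
a_{2j}^2\leq\tfrac12|I|^2,\qquad\tfrac12\leq a_{2j+1}^2\leq2 .
\end{equation}
We have $W_{n+1}=\sum_{I\in\Ii_n}a_{I,2n+1}\,\varphi_{I,2n+1}\varphi_{I,2n}^*$. So the
ranks and the singular values are as stated.

Let $\Phi_n$ have the columns $\varphi_{I,2n}$, $I\in\Ii_n$. We check (A2). For $n\geq1$
we have $\Ups_n^*\Phi_n=0$, and so
\[
\Ups_n^*(V_n-\lambda)^{-1}\Phi_n=-\lambda^{-2}\Ups_n^*H\Phi_n+O(\lambda^{-3}),
\qquad\lambda\to\infty .
\]
For $I\in\Ii_{n-1}$ and $I'\in\Ii_n$, the number
$\langle x\varphi_{I,2n-1},\varphi_{I',2n}\rangle$ is non-zero exactly when
$I'\subset I$. So the rows of $\Ups_n^*H\Phi_n$ have disjoint non-empty supports. The
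rank is therefore $r_n$ for large $\lambda$, and by rationality for all but finitely many
$\lambda$. For $n=0$ use $\Ups_0^*\Phi_0\neq0$ instead.

Fix $n\geq1$ and put $r=r_{n+1}$. The matrix $H_{0,n}$ is a direct sum of Jacobi matrices
$J_I$, $I\in\Ii_n$. Hence $\delta$ is diagonal. Let $\delta_I$ be its entries and
$\gamma_I$ those of $\gamma$. With $G_I=(J_I-\lambda)^{-1}$, the relation
$J_I\varphi_{2n}=a_{2n}\varphi_{2n-1}$ gives
$\lambda G_I\varphi_{2n}=a_{2n}G_I\varphi_{2n-1}-\varphi_{2n}$. Therefore
\[
\lambda\gamma_I=a_{2n}\langle\varphi_{2n-1},G_I1_{E_I}\rangle,\qquad
\lambda\delta_I+1=\lambda^{-1}a_{2n}^2\langle\varphi_{2n-1},G_I\varphi_{2n-1}\rangle .
\]
By \eqref{eq-a} and Lemma~\ref{lem-boole},
\begin{equation}\label{eq-weak}
|\{\lambda\in E:|\gamma_I|>t\}|\leq Cr^{-3/2}t^{-1},\qquad
|\{\lambda\in E:|\lambda\delta_I+1|>\tfrac12\}|\leq Cr^{-2}.
\end{equation}
So outside a subset of $E$ of measure $C/r$, the matrix
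$\delta'=-\operatorname{sgn}(\lambda)\,\delta$ satisfies $\delta'\geq2^{-3/2}\one$.

Any other factorization replaces $\Phi_n$ by $\Phi_nZ$ with $Z$ invertible, and hence
$\gamma$ by $Z^*\gamma$ and $\delta$ by $Z^*\delta Z$. Outside the exceptional set we have
$\one+(Z^*\delta Z)^2\geq2Z^*\delta'Z>0$. Proposition~\ref{prop-alg} then gives, for every
$Z$,
\[
\frac1{Q_n^\lambda(1,0)}=\gamma^*Z\big(\one+(Z^*\delta Z)^2\big)^{-1}Z^*\gamma
\leq\tfrac12\gamma^*\delta'^{-1}\gamma\leq\sqrt2\,\|\gamma\|^2 .
\]
Finally, the first bound in \eqref{eq-weak} implies
\[
|\{\lambda\in E:\|\gamma\|\geq t\}|
\leq\sum_{I\in\Ii_n}\int_E\min\{1,|\gamma_I|^2t^{-2}\}\,d\lambda\leq2Cr^{-1/2}t^{-1}.
\]
The choice $t^{-2}=\sqrt2\,\varepsilon r$ finishes the proof.
\end{proof}

\section{Application to random models}

The proof uses Lloyd's observation \cite{Ll} that averaging over a Cauchy potential
replaces it by an imaginary constant. A Brownian interpolation based on the same
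property of the Cauchy law is studied by Sabot \cite{Sab}.

\begin{proof}[Proof of Theorem~\ref{th-Lloyd}]
Let $\Ff_n$ be the $\sigma$-algebra generated by $(\omega_x)_{x\in\GG_{0,n}}$, and let
$\tilde w_n(z)=w_n^{A_n(z)}(z)$. We first show that
\begin{equation}\label{eq-mart}
\EE\big[\Theta(m(z))\,\big|\,\Ff_n\big]=\Theta(\tilde w_n(z)),\qquad z\in\CC^+ .
\end{equation}
Let $N>n$ and let $F_N$ be defined with the boundary matrix $\imath\one$. As a function
of each $\omega_x$, $F_N(z)$ is bounded and holomorphic in the closed lower half plane.
So $\EE[F_N(z)\,|\,\Ff_n]$ is obtained by setting $\omega_x=-\imath$ for all
$x\notin\GG_{0,n}$. Let $\hat H$ be the bounded operator that results from $H$ by this
substitution. We let $N\to\infty$, using bounded convergence on one side and the first
argument of Lemma~\ref{lem-conv} on the other. This gives
\[
\EE[F(z)\,|\,\Ff_n]=\Ups_0^*(\hat H-\imath\Ups_0\Ups_0^*-z)^{-1}\Ups_0 .
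\]
By the Schur complement formula, $\Ups_0^*(\hat H-z)^{-1}\Ups_0=\tilde w_n(z)$. So
\eqref{eq-mart} follows as in \eqref{eq-theta}.

By Fubini's theorem, almost every $\lambda$ has the property that, almost surely,
$m(\lambda+\imath0)$ exists and $\lambda\notin\bigcup_n\spec H_{0,n}$. Fix such a
$\lambda$. The function $A_n(z)$ is continuous at $\lambda$, so \eqref{eq-mart} extends to
$z=\lambda+\imath0$ by bounded convergence. By L\'evy's martingale convergence theorem,
$\Theta(\tilde w_n(\lambda))\to\Theta(m(\lambda))$ almost surely. Hence
$\pi\tilde f_n(\lambda)=\Im\tilde w_n(\lambda)\to\pi f(\lambda)$ almost surely. A second
use of Fubini's theorem gives the first assertion.

Since $\Ups_{n+1}$ is an isometry,
\[
\|A_n(\lambda)\|\leq\frac1\kappa,\qquad
\Im A_n(\lambda)\geq\frac{\kappa}{(\|H^0\|+|\lambda|)^2+\kappa^2}\,\one .
\]
So $C^{-1}\|\eta\|^2\leq Q[A_n(\lambda)](\eta)\leq C\|\eta\|^2$ with $C$ as stated. By
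\eqref{eq-Q} the minimal norms are comparable with the same constant, and by
\eqref{eq-D} so are $f_n$ and $\tilde f_n$.
\end{proof}

\appendix

\section{Two standard estimates}

The first is a simple case of the strong law for weakly correlated variables, see
\cite{Ly}.

\begin{lemma}\label{lem-slln}
Let $(p_n)$ be bounded weights and let $X_n\in L^2(\RR)$ with $|X_n|\leq2$. Put
$Y_N=\sum_{n=1}^Np_nX_n$. If $\|Y_N\|_{L^2}^2\leq CP_N$ for all $N$, then $Y_N/P_N\to0$
almost everywhere.
\end{lemma}

\begin{proof}
Let $N_j$ be the first index with $P_{N_j}\geq j^2$, so $P_{N_j}=j^2+O(1)$. Then
$\sum_j\|Y_{N_j}/P_{N_j}\|_{L^2}^2<\infty$, and hence $Y_{N_j}/P_{N_j}\to0$ almost
everywhere. For $N_j\leq N\leq N_{j+1}$ we have
$|Y_N-Y_{N_j}|\leq2(P_{N_{j+1}}-P_{N_j})=o(P_{N_j})$.
\end{proof}

\begin{lemma}\label{lem-boole}
For a Hermitian matrix $J$, vectors $g,h$ and $t>0$,
\[
|\{\lambda\in\RR:|\langle g,(J-\lambda)^{-1}h\rangle|>t\}|\leq16\,\|g\|\,\|h\|/t .
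\]
\end{lemma}

\begin{proof}
For $g=h$ the measure equals $2\|g\|^2/t$ by Boole's identity. In general we may assume
$\|g\|=\|h\|=1$. Apply this identity to the four vectors $g+\imath^kh$ of the
polarization formula, whose squared norms add up to $8$.
\end{proof}

\end{document}
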